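\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\LL}{\boldsymbol{\mathsf{L}}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Dc}{\D_{\mathsf{fg}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
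\newcommand{\im}{\mathfrak{m}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\tri}{\overset{+}{\lto}}
\newcommand{\aisle}[1]{\mathsf{aisle}\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\rhom}{\R{}Hom}
\DeclareMathOperator{\hhtt}{ht}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{V}

\begin{document}

\title[$t$-structures generated by unbounded complexes]{$t$-structures generated by unbounded complexes over a Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring and $\Dc(R)$ the derived category of complexes with finitely generated homologies. Alonso, Jerem\'{\i}as and Saor\'{\i}n proved that the aisles of $\D(R)$ generated by bounded above complexes in $\Dc(R)$ are the compactly generated aisles $\CU_\phi$ attached to filtrations by supports. We remove the boundedness hypothesis. An aisle $\CU$ generated by arbitrary complexes in $\Dc(R)$ satisfies $\CU_\phi[1]\subset\CU\subset\CU_\phi$ for some $\phi$, and all these aisles are compactly generated if and only if $R$ has finite Krull dimension. In finite dimension it follows that every $t$-structure on $\Dc(R)$ comes from a filtration. If $R$ has a pointwise dualizing complex or is a quotient of a Cohen--Macaulay ring, the weak Cousin condition classifies all $t$-structures on $\Dc(R)$ exactly when the dimension is finite; otherwise there are at least $2^{2^{\aleph_0}}$ further ones.
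\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Perverse sheaves are obtained by letting the degree at which a complex is truncated vary from one stratum to another, and $t$-structures were introduced in \cite{BBD} to give a meaning to this operation. For coherent sheaves the strata are replaced by the points of a scheme. The datum is then a decreasing filtration $\phi$ of the scheme by subsets stable under specialization. Deligne (see \cite{Be}) and Kashiwara \cite{Ka} constructed $t$-structures on bounded derived categories in this way. One would like to know whether there are any others.

Let $R$ be a commutative Noetherian ring. Stanley \cite{St} showed that the $t$-structures on $\D(\ZZ)$ form a proper class, so some finiteness has to be imposed, and the natural choice is finite generation of the homologies. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} proved two theorems in this setting. The first says that the aisles of $\D(R)$ generated by complexes in $\Dc^-(R)$ are the compactly generated ones, and that these are the aisles $\CU_\phi$ attached to filtrations. The second says that, if $R$ has a dualizing complex, the filtrations satisfying the \emph{weak Cousin condition} correspond to all the $t$-structures on $\Dc^{\bb}(R)$ and $\Dc^-(R)$, and to those $t$-structures on $\Dc^+(R)$ and $\Dc(R)$ \emph{that are generated by bounded complexes}.

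Later work has enlarged the class of rings and spaces. Hrbek \cite{Hr} classified the compactly generated $t$-structures over any commutative ring. Hrbek, Lank, Le Gros and Pavon \cite{HLLP} proved that, on a Noetherian scheme, tensor aisles generated by bounded coherent complexes are compactly generated. Takahashi \cite{Ta} extended the classification on $\Dc^{\bb}(R)$ to CM-excellent rings of finite Krull dimension, and there are versions for schemes \cite{CLMP} and algebraic spaces \cite{La}. In all these results the generators are bounded above. This is essential to the method of \cite{AJS}: if $X\in\Dc(R)$ is not bounded above, the homologies of $X\otimes^{\LL}_R R/\ip$ need not be finitely generated, and $\Hom(X,-)$ need not commute with localization, even on modules. For localizing subcategories of $\D(R)$ the hypothesis is superfluous by \cite{Ne} and \cite{FI}; see \cite{Zh} for localizing subcategories of $\Dc^+(R)$. For aisles one must also control the degree in which each prime appears.

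In this paper we remove the boundedness hypothesis from both theorems. Let $\CU$ be an aisle of $\D(R)$ generated by arbitrary complexes in $\Dc(R)$, and let $\phi(i)$ be the union of the supports of their homologies in degrees $\geq i$. We prove that
\[
\CU_\phi[1]\subset\CU\subset\CU_\phi
\]
over every Noetherian ring, and that $\CU=\CU_\phi$ if $R$ has finite Krull dimension (Theorem~\ref{main}). Both assertions are optimal. Over \emph{every} Noetherian ring of infinite dimension some complex in $\Dc^+(R)$ generates an aisle that is not compactly generated (Theorem~\ref{iff}).

It follows that, in finite dimension, all the $t$-structures on $\Dc(R)$ and $\Dc^+(R)$ come from filtrations, and correspond bijectively to those on $\Dc^{\bb}(R)$ (Theorem~\ref{finite}). For CM-excellent rings they are therefore classified by the weak Cousin condition. Now suppose that $R$, of any dimension, has a pointwise dualizing complex or is a quotient of a Cohen--Macaulay ring. We show that the weak Cousin condition classifies the $t$-structures on $\Dc(R)$ if and only if $\dim R<\infty$ (Theorem~\ref{last}). In infinite dimension no other condition on filtrations can do so: there is a countable regular ring with $2^{\aleph_0}$ filtrations and $2^{2^{\aleph_0}}$ $t$-structures on $\Dc(R)$.

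The paper is arranged as follows. Section~\ref{s1} collects what we need from \cite{AJS}. In \S\ref{s2} we prove the theorem on generation. The finite dimensional case rests on Grothendieck's vanishing theorem, and the general case is deduced from it by descent to a countable subring. The consequences for $\Dc(R)$ and $\Dc^+(R)$ are drawn in \S\ref{s3}. In \S\ref{s4} we use Grothendieck's non-vanishing theorem at infinitely many maximal ideals to construct aisles that are not compactly generated. In \S\ref{s5} we prove that these aisles restrict to $\Dc(R)$ over the rings mentioned above, and we show by an example that some hypothesis on the ring is needed in Theorem~\ref{last}.

\section{Notation and preliminaries on aisles}\label{s1}

\noindent\textbf{Notation and conventions.}
Rings are commutative and Noetherian, and differentials raise degrees. The residue field at a prime $\ip$ is $k(\ip)$. We write $\Hom$ for $\Hom_{\D(R)}$. The support of a complex is the union of the supports of its homologies. For $\sharp\in\{+,-,\bb,\text{``blank''}\}$, the category $\Dc^\sharp(R)$ consists of the complexes in $\D^\sharp(R)$ all of whose homologies are finitely generated. The standard truncations are $\tau^{\leq n}$ and $\tau^{>n}=\tau^{\geq n+1}$. An \emph{sp-subset} of $\spec(R)$ is a subset stable under specialization.

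\begin{cosa}\label{aisles}
If $\CU$ is the aisle of a $t$-structure on $\D(R)$, every complex $X$ lies in a triangle $\tau^{\leq}_{\CU}X\to X\to\tau^{>}_{\CU}X\tri$ with first vertex in $\CU$ and third vertex in $\CU^\perp$, and $\CU={}^\perp(\CU^\perp)$. An aisle is closed under $[1]$, extensions, cones, coproducts and direct summands. It is also closed under derived tensor product with complexes in $\D^{\leq0}(R)$ \cite[Proposition~1.10]{AJS}. For a triangle $X'\to X\to X''\tri$, adjunction gives
\begin{equation}\label{cut}
\tau^{>}_{\CU}X\cong\tau^{>}_{\CU}X''\ \text{ if }X'\in\CU,
\qquad
\tau^{\leq}_{\CU}X'\cong\tau^{\leq}_{\CU}X\ \text{ if }X''\in\CU^\perp .
\end{equation}

Let $\CM$ be a skeletally small class of complexes, for instance any class contained in $\Dc(R)$. The closure of $\CM$ under $[1]$, extensions and coproducts is an aisle \cite[Proposition~3.2]{AJSo}, denoted $\aisle{\CM}$. A complex $Y$ lies in $\aisle{\CM}^\perp$ if and only if $\rhom_R(M,Y)\in\D^{>0}(R)$ for all $M\in\CM$. A triangulated functor $F\colon\D(R)\to\D(R')$ that preserves coproducts maps $\aisle{\CM}$ into $\aisle{F\CM}$.
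\end{cosa}

\begin{cosa}\label{local}
An sp-subset $Z$ gives triangles $\R\Gamma_ZX\to X\to\R Q_ZX\tri$. Here $\R\Gamma_ZX$ is supported in $Z$, and $\Hom(W,\R Q_ZX)=0$ for every $W$ supported in $Z$ \cite[1.6 and Theorem~1.8]{AJS}. We write $\h^i_Z=\h^i\R\Gamma_Z$ and $\h^i_\ia=\h^i_{\V(\ia)}$. We use two theorems of Grothendieck \cite[Theorems~6.1.2 and 6.1.4]{BS}. First, $\h^i_Z(M)=0$ for every module $M$ and $i>\dim\supp(M)$; the case of an sp-subset follows from that of a closed one by direct limits. Second, $\h^h_\im(M)\neq0$ if $M$ is finitely generated, $\im\in\supp(M)$ is a maximal ideal and $h=\dim M_\im$.

For $X\in\Dc^-(R)$ and $Y\in\D^+(R)$ we have
\begin{equation}\label{homloc}
\Hom(X,Y)_\ip\cong\Hom_{\D(R_\ip)}(X_\ip,Y_\ip).
\end{equation}
So, up to a unit of $R_\ip$, each morphism $X_\ip\to Y_\ip$ is the localization of a morphism $X\to Y$.
\end{cosa}

\noindent\textbf{Filtrations by supports.}

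\begin{cosa}
An \emph{sp-filtration} $\phi$ is a decreasing sequence $(\phi(i))_{i\in\ZZ}$ of sp-subsets. It determines the classes
\begin{align*}
\CU_\phi&=\{X\in\D(R)\,;\ \supp(\h^i(X))\subset\phi(i)\text{ for all }i\},\\
\CF_\phi&=\{Y\in\D(R)\,;\ \R\Gamma_{\phi(i)}Y\in\D^{>i}(R)\text{ for all }i\}.
\end{align*}
The class $\CU_\phi[1]$ corresponds to the filtration $i\mapsto\phi(i+1)$. The \emph{support filtration} of a class $\CM\subset\D(R)$ is
\[
\sigma_{\CM}(i):=\bigcup_{M\in\CM}\ \bigcup_{j\geq i}\supp(\h^j(M)).
\]
It is the smallest $\phi$ such that $\CM\subset\CU_\phi$.
\end{cosa}

\begin{thm}[{\cite[Proposition~2.9, Corollary~3.8, Theorems~3.10, 3.11]{AJS}}]\label{known}
\ 
\begin{enumerate}
\item The class $\CU_\phi$ is the aisle generated by $\{R/\ip[-i]\,;\,i\in\ZZ,\ \ip\in\phi(i)\}$, and $\CU_\phi^\perp=\CF_\phi$. These are exactly the compactly generated aisles of $\D(R)$.
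\item The truncation functors $\tau^{\leq}_\phi$ and $\tau^{>}_\phi$ of $\CU_\phi$ commute with localization.
\item If $\CM\subset\Dc^-(R)$, then $\aisle{\CM}=\CU_{\sigma_{\CM}}$.
\end{enumerate}
\end{thm}

In particular $\aisle{\CM}\subset\CU_{\sigma_{\CM}}$ for any $\CM$, with equality if and only if $\aisle{\CM}$ is compactly generated.

\begin{cosa}\label{restr}
An aisle $\CU$ of $\D(R)$ \emph{restricts} to $\Dc^\sharp(R)$ if its truncation functors preserve this category. Then $\CU\cap\Dc^\sharp(R)$ is an aisle of $\Dc^\sharp(R)$. Conversely, if $\CV$ is an aisle of $\Dc^\sharp(R)$, then $\CU=\aisle{\CV}$ restricts to $\Dc^\sharp(R)$ and $\CV=\CU\cap\Dc^\sharp(R)$ \cite[Proposition~1.4]{AJS}.

We say that $\ip$ is \emph{maximal under} $\iq$ if $\ip\subsetneq\iq$ and no prime lies strictly between them. An sp-filtration $\phi$ satisfies the \emph{weak Cousin condition} if, for all such pairs and all $j$, $\iq\in\phi(j)$ implies $\ip\in\phi(j-1)$. This condition holds whenever $\CU_\phi$ restricts to one of the four categories $\Dc^\sharp(R)$ \cite[Corollary~4.5]{AJS}. If $\dim R<\infty$ and $\CU_\phi$ restricts to one of them, then it restricts to all four \cite[Corollary~4.10]{AJS}.
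\end{cosa}

\section{Aisles generated by unbounded complexes}\label{s2}

Given $X\in\Dc(R)$ and $\ip\in\sigma_X(j)$, we have to decide whether $R/\ip[-j]$ belongs to $\aisle{X}$. We first treat the residue field, by the Koszul complex argument of Foxby and Iyengar \cite{FI}.

\begin{lem}\label{koszul}
Let $X\in\Dc(R)$, let $K\in\D^{\leq0}(R)$ be the Koszul complex on a finite set of generators of a prime $\ip$, and put $X'=X\otimes_RK$.
\begin{enumerate}
\item The complex $X'$ lies in $\aisle{X}\cap\Dc(R)$ and is supported in $\V(\ip)$. If $\h^i(X)_\ip\neq0$, then $\h^i(X')_\ip\neq0$.
\item If $\ip\in\sigma_X(j)$, then $k(\ip)[-j]\in\aisle{X}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is clear from \ref{aisles}. For $x\in\ip$, the module $\h^i(X)/x\h^i(X)$ embeds in the $i$-th homology of the cone of $x\colon X\to X$. The second assertion follows by Nakayama's lemma and induction on the number of generators.

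The complex $K_\ip$ has homology of finite length, so it is built by finitely many extensions from complexes $k(\ip)[i]$ with $i\geq0$. If $X\otimes^{\LL}_Rk(\ip)$ were in $\D^{<j}(R)$, the same would hold for $X'_\ip=X\otimes_RK_\ip$. When $\ip\in\sigma_X(j)$ this contradicts (1). Thus $X\otimes^{\LL}_Rk(\ip)$, which is a complex of vector spaces and lies in $\aisle{X}$, has a direct summand $k(\ip)[-i]$ with $i\geq j$. This proves (2).
\end{proof}

A morphism from a truncation of $X'$ to $R/\ip$ may fail to extend to $X'$. In the next proof we avoid the obstruction by replacing $R/\ip$ with a suitable Bousfield localization.

\begin{prop}\label{key}
Let $X\in\Dc(R)$ and $\ip\in\sigma_X(j)$. If $\dim R/\ip<\infty$, then $R/\ip[-j]\in\aisle{X}$. In particular $\aisle{X}=\CU_{\sigma_X}$ if $\dim R<\infty$.
\end{prop}

\begin{proof}
Put $\CU=\aisle{X}$, $\phi=\sigma_X$ and $A=R/\ip$. We use induction on $d=\dim A$. Consider the sp-filtration
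\[
\psi(i):=\phi(i)\cap(\V(\ip)\setminus\{\ip\}).
\]
By the induction hypothesis and Theorem~\ref{known}(1), we have $\CU_\psi\subset\CU$; for $d=0$ the sets $\psi(i)$ are empty.

Suppose that $\ip\in\phi(i)$. Then $\psi(i)=\V(\ip)\setminus\{\ip\}$, so $(k(\ip)/A)[-i]\in\CU_\psi$. Also $k(\ip)[-i]\in\CU$ by Lemma~\ref{koszul}. The cone of $k(\ip)\to k(\ip)/A$ is $A[1]$, hence $A[1-i]\in\CU$. This settles the case $\ip\in\phi(j+1)$.

After a shift, we may now assume that $j=0$ and $\ip\in\phi(0)\setminus\phi(1)$. We know that $A[1]\in\CU$, so $\CU$ contains every complex in $\D^{\leq-1}(R)$ supported in $\V(\ip)$. The triangle $\tau^{\leq-1}W\to W\to\tau^{\geq0}W\tri$ then gives the following criterion.
\begin{itemize}
\item[$(*)$] A complex $W$ supported in $\V(\ip)$ belongs to $\CU$ provided that $\supp(\h^i(W))\subset\psi(i)$ for all $i\geq0$.
\end{itemize}

Let $X'\in\CU$ be as in Lemma~\ref{koszul}. Then $\h^0(X')_\ip\neq0$. Since $X'\in\CU_\phi$, we also have
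\begin{equation}\label{high}
\supp(\h^i(X'))\subset\phi(i)\cap\V(\ip)=\psi(i)\qquad\text{for }i\geq1 .
\end{equation}
Put $Z=\psi(d)$ and $B=\R Q_ZA$, and consider the triangle
\begin{equation}\label{bous}
\R\Gamma_ZA\lto A\lto B\tri .
\end{equation}
The module $\h^i_Z(A)$ vanishes for $i>d$, and for $i\leq d$ it is supported in $Z\subset\psi(i)$. Therefore $\R\Gamma_ZA\in\CU_\psi$. It follows that $B$ is supported in $\V(\ip)$, that $k(\ip)=A_\ip\to B_\ip$ is an isomorphism, and that $\h^i(B)\cong\h^{i+1}_Z(A)$ is supported in $\psi(i)$ for $i\geq1$.

The complex $(\tau^{\leq d}X')_\ip=X'_\ip$ lies in $\D^{\leq0}(R_\ip)$, and $\h^0(X')_\ip$ has $k(\ip)$ as a quotient. By \eqref{homloc} there is a morphism $a\colon\tau^{\leq d}X'\to A$ such that $\h^0(a)_\ip$ is surjective. By \eqref{high} the complex $\tau^{>d}X'$ is supported in $Z$, so $\Hom((\tau^{>d}X')[-1],B)=0$. Hence the composition $\tau^{\leq d}X'\to A\to B$ extends to a morphism $g\colon X'\to B$, and $\h^0(g)_\ip$ is surjective.

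Let $W$ be the cone of $g$. It is supported in $\V(\ip)$, and there are exact sequences
\[
\h^i(X')\lto\h^i(B)\lto\h^i(W)\lto\h^{i+1}(X').
\]
For $i\geq1$ they show that $\supp(\h^i(W))\subset\psi(i)$. For $i=0$ we get $\h^0(W)_\ip=0$, so $\supp(\h^0(W))\subset\V(\ip)\setminus\{\ip\}=\psi(0)$. By $(*)$, $W\in\CU$. The triangle $X'\to B\to W\tri$ gives $B\in\CU$, and then \eqref{bous} gives $A\in\CU$.
\end{proof}

The proposition applies to all the local rings of $R$. Passing from them to $R$ costs one shift, as we now show.

\begin{lem}\label{countable}
If $R$ is countable and $X\in\Dc(R)$, then $\h^0(X)[1]\in\aisle{X}$.
\end{lem}

\begin{proof}
Put $M=\h^0(X)$ and $\CU=\aisle{X}$, and let $\im$ be a maximal ideal. By Proposition~\ref{key}, $M_\im$ lies in the aisle of $\D(R_\im)$ generated by $X_\im$. Since $X_\im\in\CU$, restriction of scalars gives $M_\im\in\CU$.

Take $Y\in\CU^\perp$ and put $L=\rhom_R(M,Y)$. Then
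\[
\rhom_R(R_\im,L)\cong\rhom_R(M_\im,Y)\in\D^{>0}(R).
\]
As $R\setminus\im$ is countable, $R_\im$ is the direct limit of a sequence of copies of $R$, so it has projective dimension at most one. We obtain exact sequences
\[
0\to\ext^1_R(R_\im,\h^{i-1}(L))\to\h^i(\rhom_R(R_\im,L))\to\Hom_R(R_\im,\h^i(L))\to0 .
\]
Those for $i=-1$ and $i=0$ show that $\rhom_R(R_\im,\h^{-1}(L))=0$. The complexes $W$ with $\rhom_R(W,\h^{-1}(L))=0$ thus form a localizing subcategory that contains every $R_\im$, hence every residue field. It is the whole of $\D(R)$ by \cite[Theorem~2.8]{Ne}. Therefore $\Hom(M[1],Y)=\h^{-1}(L)=0$. As $Y\in\CU^\perp$ was arbitrary, $M[1]\in\CU$.
\end{proof}

The reduction to countable rings is a standard L\"owenheim--Skolem argument.

\begin{lem}\label{descent}
For each $X\in\Dc(R)$ there are a countable Noetherian subring $R'\subset R$, over which $R$ is faithfully flat, and a complex $X'\in\Dc(R')$ such that $X\cong X'\otimes_{R'}R$.
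\end{lem}

\begin{proof}
The complex $X$ is the homotopy colimit of the $\tau^{\leq n}X$, $n\geq0$. Each of these is represented by a bounded above complex of finitely generated free modules. Taking the mapping telescope, we may assume that $X$ is a complex of free modules with countable bases. The entries of the matrices of its differentials lie in a countable subring $R_0$.

Given a countable subring $R_n$, choose a countable subring $R_{n+1}\supset R_n$ with the following two properties, for all $r\geq1$ and $a_1,\dots,a_r,b\in R_n$.
\begin{itemize}
\item The $R$-module of solutions of $\sum a_ix_i=0$ in $R^r$ is generated by solutions in $R_{n+1}^r$.
\item If $\sum a_ix_i=b$ has a solution in $R^r$, it has one in $R_{n+1}^r$.
\end{itemize}
This is possible because $R$ is Noetherian. Put $R'=\bigcup R_n$. The first property and the equational criterion show that $R$ is flat over $R'$. The second gives $\ia R\cap R'=\ia$ for each ideal $\ia\subset R'$. So $R'$ is Noetherian and $R$ is faithfully flat over it. The matrices of $X$ define a complex $X'$ of free $R'$-modules with $X'\otimes_{R'}R=X$. Since $\h^i(X')\otimes_{R'}R\cong\h^i(X)$, faithful flatness shows that $\h^i(X')$ is finitely generated.
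\end{proof}

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring, $\CM\subset\Dc(R)$ and $\phi=\sigma_{\CM}$. Then
\[
\CU_\phi[1]\subset\aisle{\CM}\subset\CU_\phi .
\]
If $R$ has finite Krull dimension, then $\aisle{\CM}=\CU_\phi$; in particular this aisle is compactly generated.
\end{thm}

\begin{proof}
The second inclusion was noted after Theorem~\ref{known}. By part (3) of that theorem, $\CU_\phi$ is generated by the complexes $\h^j(X)[-j]$ with $X\in\CM$ and $j\in\ZZ$. If $\dim R<\infty$, these lie in $\aisle{\CM}$ by Proposition~\ref{key}.

In general we must show that $\h^j(X)[1-j]\in\aisle{X}$, and we may assume that $j=0$. Take $R'$ and $X'$ as in Lemma~\ref{descent}. By Lemma~\ref{countable} we have $\h^0(X')[1]\in\aisle{X'}$ in $\D(R')$. Now apply the exact functor $-\otimes_{R'}R$.
\end{proof}

The theorem can be read as a formula for the first nonvanishing $\ext$ between two unbounded complexes. Put $\inf L=\inf\{i\,;\,\h^i(L)\neq0\}\in\ZZ\cup\{\pm\infty\}$.

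\begin{cor}
Let $X\in\Dc(R)$ and $Y\in\D(R)$, and put
\[
g=\inf_{j\in\ZZ}\big(\inf\rhom_R(\h^j(X),Y)-j\big).
\]
Then $g\leq\inf\rhom_R(X,Y)\leq g+1$. The first inequality is an equality if $\dim R<\infty$.
\end{cor}

\begin{proof}
Let $\phi=\sigma_X$ and $i\in\ZZ$. We have $Y[i]\in\CF_\phi$ if and only if $g>i$, and $Y[i]\in\aisle{X}^\perp$ if and only if $\inf\rhom_R(X,Y)>i$. By the theorem, $\CF_\phi\subset\aisle{X}^\perp\subset\CF_\phi[1]$, and the first inclusion is an equality in finite dimension.
\end{proof}

\section{Aisles of the unbounded categories}\label{s3}

We first draw the consequences of Theorem~\ref{main} that hold over every Noetherian ring. The inclusion $\CU_\phi[1]\subset\aisle{\CM}$ is what is needed to carry out the proof of \cite[Lemma~4.2]{AJS} for unbounded generators.

\begin{lem}\label{below}
If $\CU$ is generated by complexes in $\Dc(R)$, both truncation functors of $\CU$ preserve $\D^{\geq j}(R)$, for every $j$.
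\end{lem}

\begin{proof}
Let $\phi$ be the support filtration of the generators, assume $j=0$, and let $T\to X\to Y\tri$ be the truncation triangle of $X\in\D^{\geq0}(R)$. For $i\leq-1$ the module $\h^i(Y)$ embeds in $\h^{i+1}(T)$, so it is supported in $\phi(i+1)$. Thus $\tau^{\leq-1}Y\in\CU_\phi[1]\subset\CU$, and the canonical map $\tau^{\leq-1}Y\to Y$ is zero. Hence $Y\in\D^{\geq0}(R)$, and then $T\in\D^{\geq0}(R)$.
\end{proof}

\begin{lem}\label{ann}
Let $\CV$ be an aisle of $\Dc(R)$ or of $\Dc^+(R)$, let $\phi=\sigma_{\CV}$, and let $\ip\notin\phi(0)$. There is an element of $R\setminus\ip$ that annihilates $\h^1_\iq(R/\ip)$ for all $\iq\in\phi(2)$.
\end{lem}

\begin{proof}
Let $T\to R/\ip\to Y\tri$ be the truncation triangle for $\aisle{\CV}$. By Lemma~\ref{below}, $T\in\D^{\geq0}(R)$. The modules $\h^0(T)$ and $\h^1(T)$ are finitely generated and supported in $\phi(0)$, so both are killed by some $s\notin\ip$. For any $\iq$, the exact sequence
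\[
\h^1_\iq(\h^0(T))\lto\h^1_\iq(T)\lto\h^0_\iq(\h^1(T))
\]
shows that $s^2$ kills $\h^1_\iq(T)$. If $\iq\in\phi(2)$, then $R/\iq[-1]\in\CU_\phi[1]\subset\aisle{\CV}$. By Theorem~\ref{known} applied to $\aisle{R/\iq[-1]}$, this gives $\h^1_\iq(Y)=0$. So $\h^1_\iq(R/\ip)$ is a quotient of $\h^1_\iq(T)$.
\end{proof}

We deduce a substitute for the weak Cousin condition. The obstruction used is the same as in \cite[Theorem~4.4]{AJS}.

\begin{prop}\label{delay}
Let $\CV$ be an aisle of $\Dc(R)$ or of $\Dc^+(R)$. Put $\CU=\aisle{\CV}$ and $\phi=\sigma_{\CV}$.
\begin{enumerate}
\item If $\ip$ is maximal under $\iq$ and $\iq\in\phi(j+2)$, then $\ip\in\phi(j)$.
\item If $\spec(R)$ is connected and $\CU$ is neither $0$ nor $\D(R)$, then $\bigcap_i\phi(i)=\varnothing$, and $\D^{\leq a}(R)\subset\CU$ for some $a\in\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may take $j=0$. The ring $A=(R/\ip)_\iq$ is a local domain of dimension one, so $\h^1_\iq(R/\ip)_\iq\cong k(\ip)/A$ is a nonzero divisible $A$-module. No element of $R\setminus\ip$ kills it, and Lemma~\ref{ann} gives $\ip\in\phi(0)$.

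By (1), the sp-subsets $\bigcap_i\phi(i)$ and $\bigcup_i\phi(i)$ are stable under generalization. Hence they are open and closed \cite[4.6]{AJS}. Under the hypotheses of (2), Theorem~\ref{main} shows that the first is not $\spec(R)$ and the second is not empty. So the first is empty and the second is $\spec(R)$. As there are finitely many minimal primes, $\phi(a+1)=\spec(R)$ for some $a$, and then $\D^{\leq a}(R)\subset\CU_\phi[1]\subset\CU$.
\end{proof}

\begin{cor}\label{plus}
Over any Noetherian ring, $\CV\mapsto\CV\cap\Dc^+(R)$ is a bijection from the aisles of $\Dc(R)$ to the aisles of $\Dc^+(R)$.
\end{cor}

\begin{proof}
Aisles decompose along finite products of rings, so we may assume that $\spec(R)$ is connected. Let $\CU$ be the aisle of $\D(R)$ generated by an aisle of one of the two categories. By \ref{restr} it suffices to show that $\CU$ restricts to both, and that its intersections with them generate the same aisle of $\D(R)$. This is clear if $\CU=0$. Otherwise $\D^{\leq a}(R)\subset\CU$ for some $a$.

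If $\CU$ restricts to $\Dc(R)$, it restricts to $\Dc^+(R)$ by Lemma~\ref{below}. The converse holds because $\tau^{>}_{\CU}X\cong\tau^{>}_{\CU}\tau^{>a}X$ by \eqref{cut}. Finally, let $X\in\CU\cap\Dc(R)$. Then $\tau^{>a}X$ and $R[-a]$ lie in $\CU\cap\Dc^+(R)$, and $\tau^{\leq a}X\in\aisle{R[-a]}$. So $X$ lies in the aisle generated by $\CU\cap\Dc^+(R)$.
\end{proof}

Recall that $R$ is \emph{CM-excellent} if it is universally catenary, the formal fibers of its local rings are Cohen--Macaulay, and every finitely generated $R$-algebra has open Cohen--Macaulay locus. Excellent rings and rings with a dualizing complex are examples.

\begin{thm}\label{finite}
Let $R$ be a commutative Noetherian ring of finite Krull dimension, and let $\sharp\in\{+,-,\bb,\text{``blank''}\}$.
\begin{enumerate}
\item Every aisle of $\Dc^\sharp(R)$ is $\CU_\phi\cap\Dc^\sharp(R)$ for a unique sp-filtration $\phi$, and $\phi$ satisfies the weak Cousin condition.
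\item The map $\CV\mapsto\CV\cap\Dc^{\bb}(R)$ is a bijection from the aisles of $\Dc^\sharp(R)$ to the aisles of $\Dc^{\bb}(R)$.
\item If $R$ is CM-excellent, then $\phi\mapsto\CU_\phi\cap\Dc^\sharp(R)$ is a bijection from the sp-filtrations satisfying the weak Cousin condition to the set of all aisles of $\Dc^\sharp(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\CV$ be an aisle of $\Dc^\sharp(R)$ and $\phi=\sigma_{\CV}$. By Theorem~\ref{main}, $\aisle{\CV}=\CU_\phi$. By \ref{restr}, $\CU_\phi$ restricts to $\Dc^\sharp(R)$ and $\CV=\CU_\phi\cap\Dc^\sharp(R)$. This equality determines $\phi$, since it gives $\phi(i)=\{\ip\,;\,R/\ip[-i]\in\CV\}$. Now (1) and (2) follow from the last two assertions of \ref{restr}. For $\sharp=\bb$, assertion (3) is Takahashi's theorem \cite[Theorem~5.5]{Ta}. The other cases follow from it by (1) and (2).
\end{proof}

\section{Aisles that are not compactly generated}\label{s4}

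We now show that the hypothesis on the dimension in Theorem~\ref{main} is necessary. The model for the construction is Baer's classical example of the subgroup of $\QQ$ generated by the inverses of an infinite set of prime numbers. This group is free at each prime but has no nonzero map to $\ZZ$. It is not finitely generated. Over a ring of infinite dimension, however, the contributions of the different primes can be placed in different degrees.

\begin{cosa}\label{constr}
Assume that $\dim R=\infty$. Choose a prime $\ip$ maximal among those with $\dim R/\ip=\infty$, and put $A=R/\ip$. Choose maximal ideals $\im_n\supset\ip$, for $n\in\NN$, such that the integers $h_n=\hhtt(\im_n/\ip)$ are at least $2$ and strictly increasing. Then
\begin{equation}\label{dense}
\text{each $s\in R\setminus\ip$ belongs to only finitely many $\im_n$.}
\end{equation}
Indeed, $\dim A/sA<\infty$ by the choice of $\ip$, and $s\in\im_n$ implies $\dim A/sA\geq h_n-1$.

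For each $n$ choose a nonzero element
\[
\xi_n\in\h^{h_n}_{\im_n}(A)=\varinjlim_k\ext^{h_n}_R(R/\im_n^k,A).
\]
It is represented by a morphism $e_n\colon M_n[-h_n]\to A$, where $M_n=R/\im_n^{k_n}$ for some $k_n$. The map $\Hom(M_n[-h_n],W)\to\h^{h_n}_{\im_n}(W)$ is natural in $W\in\D(R)$. So, for any morphism $v\colon A\to W$,
\begin{equation}\label{natural}
v\circ e_n=0\quad\text{implies}\quad\h^{h_n}_{\im_n}(v)(\xi_n)=0 .
\end{equation}
For $I\subset\NN$ put $T_I=\bigoplus_{n\in I}M_n[1-h_n]$, and define $X_I$ by a triangle
\[
T_I[-1]\xrightarrow{\ (e_n)\ }A\lto X_I\lto T_I .
\]
The nonzero homologies of $X_I$ are $A$ in degree $0$ and $M_n$ in degree $h_n-1$, for $n\in I$. Thus $X_I\in\Dc^+(R)$. Note that $X_\varnothing=A$.
\end{cosa}

\begin{cosa}\label{phi}
Keep this notation, and fix any sp-filtration $\phi$ such that
\begin{equation}\label{ht}
\phi(i)\cap\V(\ip)=\{\iq\in\V(\ip)\,;\ \hhtt(\iq/\ip)>i\}\qquad\text{for all }i\in\ZZ .
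\end{equation}
For instance, $\phi(i)$ may be the right hand side. Then $\ip\notin\phi(0)$, while $A[1]$, $T_I$ and the proper quotients of $A$ lie in $\CU_\phi$. We record the following consequences, where $Y\in\CF_\phi\cap\D^{\geq0}(R)$.
\begin{enumerate}
\item[(a)] We have $Y\in\aisle{X_I}^\perp$ if and only if $\Hom(X_I,Y)=0$, because $X_I[1]\in\CU_\phi$.
\item[(b)] The map $\Hom(X_I,Y)\to\Hom(A,Y)=\Hom_R(A,\h^0(Y))$ is injective, because $T_I\in\CU_\phi$.
\item[(c)] Every nonzero map $A\to\h^0(Y)$ is injective, because the proper quotients of $A$ have no nonzero morphisms to $Y$.
\item[(d)] If $W\in\D(R)$ and $W_\ip\in\D^{\geq0}(R)$, then $(\tau^{\leq}_\phi W)_\ip=0$. Indeed, this complex is in $\D^{\geq0}(R)$ by Theorem~\ref{known}(2) and Lemma~\ref{below}, and in $\D^{<0}(R)$ because $\ip\notin\phi(0)$.
\end{enumerate}
\end{cosa}

\begin{prop}\label{orth}
Let $I,J\subset\NN$ and $Y_J=\tau^{>}_\phi X_J$. The canonical morphism $X_J\to Y_J$ is nonzero. If $I\setminus J$ is infinite, then $Y_J\in\aisle{X_I}^\perp$.
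\end{prop}

\begin{proof}
Put $N=\tau^{\leq}_\phi X_J$, and let $u$ be the composition $A\to X_J\to Y_J$. By Lemma~\ref{below}, $N$ and $Y_J$ lie in $\D^{\geq0}(R)$. We have $(T_J)_\ip=0$, and $N_\ip=0$ by (d). So $u_\ip$ is an isomorphism, which proves the first assertion.

Let $n\notin J$, and write $\im=\im_n$ and $h=h_n$. We claim that $\h^h_\im(u)$ is injective. Since truncation commutes with localization, $N$ is supported in $\V(\ip)$. Hence, by \eqref{ht}, a prime $\iq\subset\im$ in the support of $\h^i(N)$ satisfies
\[
\hhtt(\im/\iq)\leq h-\hhtt(\iq/\ip)<h-i .
\]
Therefore $\h^{h-i}_\im(\h^i(N))=0$ for all $i$, by the vanishing theorem over $R_\im$. As $N$ is bounded below, the hypercohomology spectral sequence gives $\h^h_\im(N)=0$. So $\h^h_\im(X_J)\to\h^h_\im(Y_J)$ is injective. Moreover $(T_J)_\im=0$, so $\h^h_\im(A)\to\h^h_\im(X_J)$ is bijective. The claim follows.

Suppose that $Y_J\notin\aisle{X_I}^\perp$. By (a) and (b) there is a nonzero morphism $y\colon A\to Y_J$ that factors through $X_I$. Thus $y\circ e_n=0$ for all $n\in I$. The $k(\ip)$-vector space $\Hom(A,Y_J)_\ip$ is generated by $u$, so $ty=su$ for some $t\in R\setminus\ip$ and $s\in R$. By (c), $ty\neq0$. As $\ip$ kills $u$, it follows that $s\notin\ip$. For $n\in I\setminus J$ we have $su\circ e_n=0$, so \eqref{natural} and the claim give $s\xi_n=0$. Since $\xi_n$ is nonzero and killed by a power of $\im_n$, we get $s\in\im_n$. By \eqref{dense}, $I\setminus J$ is finite.
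\end{proof}

\begin{cosa}\label{family}
Fix a set $\CA$ of $2^{\aleph_0}$ infinite subsets of $\NN$ with pairwise finite intersections. To obtain one, identify $\NN$ with $\QQ$ and choose a sequence converging to each irrational number. For a nonempty subset $\CI\subset\CA$, let $\CU^{\CI}$ be the smallest aisle that contains $\CU_\phi$ and the complexes $X_I$ with $I\in\CI$. It is generated by complexes in $\Dc^+(R)$. Its support filtration is the filtration $\phi'$ obtained from $\phi$ by adding $\ip$ to $\phi(0)$.

Let $J=\varnothing$ or $J\in\CA\setminus\CI$. By Proposition~\ref{orth}, $Y_J\in(\CU^{\CI})^\perp$ and hence $X_J\notin\CU^{\CI}$. Therefore
\begin{equation}\label{distinct}
A\notin\CU^{\CI}\qquad\text{and}\qquad\CI=\{I\in\CA\,;\ X_I\in\CU^{\CI}\}.
\end{equation}
\end{cosa}

\begin{thm}\label{iff}
For a commutative Noetherian ring $R$ the following are equivalent:
\begin{enumerate}
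\item $R$ has finite Krull dimension;
\item every aisle of $\D(R)$ generated by complexes in $\Dc(R)$ is compactly generated;
\item $\aisle{X}$ is compactly generated for every $X\in\Dc^+(R)$;
\item $\h^0(X)\in\aisle{X}$ for every $X\in\Dc^+(R)$.
\end{enumerate}
If they fail, there are at least $2^{2^{\aleph_0}}$ aisles generated by complexes in $\Dc^+(R)$ that have the same support filtration.
\end{thm}

\begin{proof}
Theorem~\ref{main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Theorem~\ref{known}(1) gives $(3)\Rightarrow(4)$. If $\dim R=\infty$ and $I\in\CA$, then \eqref{distinct} for $\CI=\{I\}$ shows that $\h^0(X_I)=A$ is not in $\aisle{X_I}$. This proves $(4)\Rightarrow(1)$. The last assertion also follows from \eqref{distinct}.
\end{proof}

\section{The classification over rings with a codimension complex}\label{s5}

It remains to decide whether the new aisles give $t$-structures on $\Dc(R)$. For this we need a supply of filtrations whose aisles restrict to $\Dc(R)$ in infinite dimension.

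\begin{cosa}\label{codim}
For $C\in\D^+(R)$ put $\depth C_\iq=\inf\rhom_{R_\iq}(k(\iq),C_\iq)$. We call $C\in\Dc^+(R)$ a \emph{codimension complex} if $\delta(\iq):=\depth C_\iq$ is a codimension function. This means that $\delta$ takes values in $\ZZ$ and that $\delta(\iq)=\delta(\ip)+1$ whenever $\ip$ is maximal under $\iq$. Then $\delta(\iq)-\delta(\ip)=\hhtt(\iq/\ip)$ for all $\ip\subset\iq$. There are two main examples.
\begin{enumerate}
\item A pointwise dualizing complex, that is, a complex in $\Dc^+(R)$ whose localizations at all primes are dualizing, is a codimension complex \cite[V.3.4 and V.7.1]{RD}.
\item If $R$ is a quotient of a Cohen--Macaulay ring $S$, then $\rhom_S(R,S)$ is a codimension complex. By adjunction, its depth at $\iq$ is $\depth S_{\mathfrak Q}=\hhtt\mathfrak Q$, where $\mathfrak Q$ is the preimage of $\iq$ in $S$, and the height is a codimension function on $\spec(S)$.
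\end{enumerate}
\end{cosa}

For rings with a pointwise dualizing complex the next statement is \cite[Corollary~6.10]{AJS}. The argument given there tests finite generation on the localizations at prime ideals, which by itself is not sufficient, so we give a direct proof. The Noetherian induction in it is modelled on Deligne's \cite{Be}.

\begin{prop}\label{cousin}
If $R$ has a codimension complex $C$ and $\phi$ satisfies the weak Cousin condition, then $\CU_\phi$ restricts to $\Dc(R)$.
\end{prop}

\begin{proof}
We may assume that $\spec(R)$ is connected and that $\CU_\phi$ is neither $0$ nor $\D(R)$. By \cite[Corollary~4.8]{AJS}, $\bigcap_i\phi(i)=\varnothing$ and $\phi(a)=\spec(R)$ for some $a$. Thus $f(\iq):=\max\{i\,;\,\iq\in\phi(i)\}$ is an integer for each $\iq$. The weak Cousin condition, applied along a saturated chain, gives
\begin{equation}\label{lip}
f(\iq)-f(\ip)\leq\delta(\iq)-\delta(\ip)\qquad\text{for }\ip\subset\iq .
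\end{equation}
Call $X\in\Dc(R)$ \emph{good} if $\tau^{\leq}_\phi X$, or equivalently $\tau^{>}_\phi X$, lies in $\Dc(R)$. We must show that every $X$ is good.

By \eqref{cut} we may replace $X$ by $\tau^{>a}X$, so it suffices to treat $X\in\Dc^+(R)$. For $n\in\ZZ$, let $\phi_n$ agree with $\phi$ in degrees $\leq n$ and be empty in higher degrees. Then $\CU_{\phi_n}=\CU_\phi\cap\D^{\leq n}(R)$. As $\tau^{\leq n}$ preserves $\CU_\phi$, adjunction gives $\tau^{\leq n}\tau^{\leq}_\phi X\cong\tau^{\leq}_{\phi_n}X$. It is therefore enough to treat the filtrations $\phi_n$, which also satisfy the weak Cousin condition. So assume that $\phi(n+1)=\varnothing$. Then $\D^{>n}(R)\subset\CF_\phi$, and $X$ is good if and only if $\tau^{\leq n}X$ is good. We are reduced to bounded complexes.

We use Noetherian induction. Let $Z$ be a nonempty closed set, and assume that every complex in $\Dc^{\bb}(R)$ whose support is properly contained in $Z$ is good. Let $\ip$ be a minimal element of $Z$, and fix $b\leq n$. Consider the complexes $X\in\Dc^{\bb}(R)\cap\D^{\leq n}(R)$ that are supported in $Z$ and satisfy $X_\ip\in\D^{\geq b}(R)$. The $R_\ip$-module $\h^i(X)_\ip$ has finite length $\ell_i$. We show that $X$ is good by induction on $(\ell_b,\dots,\ell_n)$, for the lexicographic order. If all $\ell_i$ vanish, the support of $X$ is smaller than $Z$ and we are done. Otherwise let $r$ and $t$ be the least and the greatest index $i$ with $\ell_i\neq0$.

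\emph{Suppose that $r\leq f(\ip)$.} A nonzero element of the socle of $\h^r(X)_\ip$ defines a morphism $k(\ip)[-r]\to X_\ip$ that is injective on $\h^r$. By \eqref{homloc} it comes, up to a unit, from a morphism $R/\ip[-r]\to X$. The cone of the latter is a complex of the kind considered, with $\ell_r$ lowered by one and the other lengths unchanged. So the cone is good. Since $R/\ip[-r]\in\CU_\phi$, \eqref{cut} shows that $X$ is good.

\emph{Suppose that $r>f(\ip)$,} so that $t>f(\ip)$. Put
\[
G=\rhom_R(R/\ip,C)[\delta(\ip)-t]\in\Dc^+(R).
\]
This complex is supported in $\V(\ip)$. For $\iq\supset\ip$ the complex
\[
\rhom_{R_\iq}\big(k(\iq),\rhom_R(R/\ip,C)_\iq\big)\cong
\rhom_{R_\iq}\big((R/\ip)_\iq,\rhom_{R_\iq}(k(\iq),C_\iq)\big)
\]
lies in $\D^{\geq\delta(\iq)}(R_\iq)$. By \eqref{lip}, it follows that $\depth G_\iq\geq\delta(\iq)-\delta(\ip)+t>f(\iq)$. Thus, for every prime $\iq$, the injective hull of $R/\iq$ occurs in a minimal injective resolution of $G$ only in degrees $>f(\iq)$. Hence $G\in\CF_\phi$.

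Moreover $G_\ip$ is a complex of $k(\ip)$-vector spaces whose lowest nonzero homology is in degree $t$. So there is a morphism
\[
X_\ip\lto\h^t(X)_\ip[-t]\lto k(\ip)[-t]\lto G_\ip
\]
that is nonzero on $\h^t$. Up to a unit it comes from a morphism $X\to G$, which we complete to a triangle $X'\to X\to G\tri$. The complex $X'$ lies in $\Dc^+(R)$ and is supported in $Z$. We have $\h^i(X')_\ip\cong\h^i(X)_\ip$ for $i<t$, while $\h^t(X')_\ip$ is a proper submodule of $\h^t(X)_\ip$. By induction $\tau^{\leq n}X'$ is good, hence so is $X'$. Since $G\in\CF_\phi$, \eqref{cut} shows that $X$ is good.
\end{proof}

\begin{lem}\label{rank}
In the setting of \ref{constr}, \ref{phi} and \ref{family}, assume that $\phi(-1)=\spec(R)$ and that $\CU_\phi$ restricts to $\Dc(R)$. Then every $\CU^{\CI}$ restricts to $\Dc(R)$.
\end{lem}

\begin{proof}
Put $\CU=\CU^{\CI}$. We must show that $\tau^{>}_{\CU}Y\in\Dc(R)$ for $Y\in\Dc(R)$. By \eqref{cut} we may replace $Y$ by $\tau^{>}_\phi Y$. So assume that $Y\in\CF_\phi\cap\Dc(R)$, and note that $\CF_\phi\subset\D^{\geq0}(R)$. We use induction on the length $\lambda(Y)$ of the largest $R_\ip$-submodule of finite length of $\h^0(Y)_\ip$.

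If $\Hom(X_I,Y)=0$ for all $I\in\CI$, then $Y\in\CU^\perp$ by \ref{phi}(a), and there is nothing to prove. Otherwise take a nonzero morphism $X_I\to Y$ with $I\in\CI$, and let $W\in\Dc(R)$ be its cone. By \ref{phi}(b) and (c), the localized morphism $k(\ip)=(X_I)_\ip\to Y_\ip$ is injective on $\h^0$. Hence $W_\ip\in\D^{\geq0}(R)$ and $\h^0(W)_\ip\cong\h^0(Y)_\ip/k(\ip)$. Put $Y'=\tau^{>}_\phi W\in\CF_\phi\cap\Dc(R)$. By \ref{phi}(d) we have $Y'_\ip\cong W_\ip$, so $\lambda(Y')=\lambda(Y)-1$. Since $X_I$ and $\tau^{\leq}_\phi W$ lie in $\CU$, \eqref{cut} gives
\[
\tau^{>}_{\CU}Y\cong\tau^{>}_{\CU}W\cong\tau^{>}_{\CU}Y',
\]
and the last complex is in $\Dc(R)$ by induction.
\end{proof}

\begin{thm}\label{last}
Let $R$ be a commutative Noetherian ring with a codimension complex, for instance a ring with a pointwise dualizing complex or a quotient of a Cohen--Macaulay ring. Let $\sharp\in\{+,\text{``blank''}\}$. Then $\phi\mapsto\CU_\phi\cap\Dc^\sharp(R)$ is an injection from the sp-filtrations satisfying the weak Cousin condition to the aisles of $\Dc^\sharp(R)$, and the following are equivalent:
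\begin{enumerate}
\item this map is bijective;
\item $R$ has finite Krull dimension.
\end{enumerate}
If $\dim R=\infty$, there are at least $2^{2^{\aleph_0}}$ aisles of $\Dc^\sharp(R)$ that come from no sp-filtration and that all contain the same bounded above complexes.
\end{thm}

\begin{proof}
The map is well defined by Proposition~\ref{cousin} and Lemma~\ref{below}. It is injective because $R/\iq[-i]\in\CU_\phi$ if and only if $\iq\in\phi(i)$. If $\dim R<\infty$ it is surjective, by Theorem~\ref{finite}(1).

Assume that $\dim R=\infty$ and choose $\ip$ as in \ref{constr}. Define
\[
\phi(i)=\begin{cases}
\spec(R)&\text{if }i<0,\\
\{\iq\in\spec(R)\,;\ \delta(\iq)-\delta(\ip)>i\}&\text{if }i\geq0.
\end{cases}
\]
This sp-filtration satisfies \eqref{ht} and the weak Cousin condition. By Proposition~\ref{cousin}, Lemma~\ref{rank} and Lemma~\ref{below}, the class $\CV^{\CI}=\CU^{\CI}\cap\Dc^\sharp(R)$ is an aisle of $\Dc^\sharp(R)$ for each nonempty $\CI\subset\CA$. These aisles are distinct by \eqref{distinct}. For $I\in\CI$ the aisle $\CV^{\CI}$ contains $X_I$ but not $\h^0(X_I)=A$, so it comes from no sp-filtration.

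Finally, let $W\in\CV^{\CI}$ be bounded above. By Theorem~\ref{known}(3) we have $\CU_{\sigma_W}=\aisle{W}\subset\CU^{\CI}\subset\CU_{\phi'}$. Since $A\notin\CU^{\CI}$, we get $\ip\notin\sigma_W(0)$, and therefore $W\in\CU_\phi$. So the bounded above complexes in $\CV^{\CI}$ are those in $\CU_\phi\cap\Dc^\sharp(R)$, whatever $\CI$ is.
\end{proof}

\begin{cosa}\label{examples}
We end with two examples. Let $k$ be a countable field. For $n\geq2$ let $B_n$ be one of the graded rings
\[
k[x_1,\dots,x_n]\qquad\text{or}\qquad k+(x_1,\dots,x_n)^2 .
\]
Localize $\bigotimes_kB_n$ at the complement of the union of the primes generated by the irrelevant ideals of the $B_n$, and call the result $R$. By the construction of Nagata \cite[Appendix, Example~1]{Na}, as extended by Hochster \cite{Ho}, $R$ is a Noetherian domain whose maximal ideals are the extensions $\im_n$ of those primes. Each nonzero element lies in finitely many $\im_n$. The ring $R_{\im_n}$ is the localization of $L_n\otimes_kB_n$ at its irrelevant ideal, for a field $L_n\supset k$. In particular $R$ is countable and $\dim R=\infty$.

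(1) Take all $B_n$ to be polynomial rings. Then $R$ is regular, so Theorem~\ref{last} applies. By the first step in the proof of Lemma~\ref{descent}, $\Dc(R)$ has at most $2^{\aleph_0}$ isomorphism classes. Hence it has exactly $2^{2^{\aleph_0}}$ $t$-structures. As $\spec(R)$ is countable, there are only $2^{\aleph_0}$ sequences of subsets of $\spec(R)$. No condition on such sequences can therefore classify the $t$-structures on $\Dc(R)$.

(2) Take $B_n=k+(x_1,\dots,x_n)^2$ for all $n$. The quotient $k[x_1,\dots,x_n]/B_n$ is nonzero of finite length, so $\h^1_{\im_n}(R)\neq0$ for all $n$. Let $\CV$ be an aisle of $\Dc(R)$ other than $0$ and $\Dc(R)$, and let $\phi=\sigma_{\CV}$. By Proposition~\ref{delay}, $\bigcap_i\phi(i)=\varnothing$, so after a shift the zero ideal is not in $\phi(0)$. By Lemma~\ref{ann} there is a nonzero element that kills $\h^1_{\im_n}(R)$, and hence lies in $\im_n$, whenever $\im_n\in\phi(2)$. So $\phi(2)$ contains only finitely many maximal ideals, and consequently $\phi(i)=\varnothing$ for large $i$. Thus $\CV\subset\Dc^-(R)$, and $\CV=\CU_\phi\cap\Dc(R)$ by Theorem~\ref{known}(3). For this ring of infinite dimension, every $t$-structure on $\Dc(R)$ comes from a filtration.
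\end{cosa}

\begin{rem}
The second example shows that Theorem~\ref{last}, unlike Theorem~\ref{iff}, needs some hypothesis on the ring. We do not determine which rings of infinite dimension without a codimension complex admit $t$-structures on $\Dc(R)$ that come from no filtration.
\end{rem}

\end{document}
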